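\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Renormalized solutions by convexity]{A short existence proof for renormalized
solutions of elliptic inclusions with nonstandard growth}
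\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem
\[
-\Div A(x,\nabla u)\ni f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $f\in L^1(\Omega)$ and $A$ is a maximal monotone multifunction whose growth is
governed by an anisotropic, $x$-dependent $N$-function. Denkowska, Gwiazda and Kalita
showed that it has a renormalized solution. We give a short proof of their theorem under
the same hypotheses. The energy density is treated as an additional unknown, which allows
us to replace the graph of $A$ by a convex set. Approximate solutions then come from a
separating hyperplane in finite dimensions, and the limit is taken with the Koml\'os theorem
and the Fatou lemma. We do not regularize $A$, solve an auxiliary equation, or use Young
measures.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

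Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $f\in L^1(\Omega)$. This
article concerns the problem
\begin{align}
&-\Div A(x,\nabla u)\ni f\quad\text{in }\Omega,\label{p1}\\
&u=0\quad\text{on }\partial\Omega,\label{p2}
\end{align}
in which $A(x,\cdot)$ is a maximal monotone multifunction on $\R^d$. Its growth and
coercivity are measured by an $N$-function $M(x,\xi)$, which may depend on $x$ and on the
direction of $\xi$ and need not be comparable to a power. The associated Musielak--Orlicz
spaces are in general neither reflexive nor separable. Since $f$ is only integrable, one
looks for \textit{renormalized} solutions.

For single-valued $A$, such solutions were constructed in \cite{GWWZ} when the conjugate
$\Mt$ satisfies the $\Delta_2$ condition, and in \cite{GSZ} under a regularity assumption
on $x\mapsto M(x,\xi)$. See also \cite{LYZ} and the monograph \cite{book}. A direct Galerkin
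proof for weak solutions, with single-valued $A$ and data in divergence form, is given in
\cite{CKL}.

The multivalued case is due to Denkowska, Gwiazda and Kalita \cite{DGK}, and we know of no
other proof of their result. They mollify a selection of $A$, solve the regularized
equations by earlier existence theorems, and establish convergence of the truncated
energies through an iterated limit. Their main task is then to show that the energy
densities converge weakly in $L^1$. This takes a commutator estimate, the Minty transform of
\cite{FMT}, a Young measure theorem for sequences of measures, and the biting lemma.

The proof below needs none of this. We carry the energy density $e$ as a third unknown
beside the gradient and the flux $\alpha$, and at first we ask only that
\[
(\nabla u,\alpha,e)\in\cC(x):=\overline{\operatorname{conv}}\,
\{(\xi,\eta,\xi\cdot\eta)\,:\ \eta\in A(x,\xi)\}.
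\]
This constraint is convex, and the variational inequality for the problem is affine in
$(u,\alpha,e)$. Hence approximate solutions can be found by separating two convex sets in
$\R^N$, and the limit can be taken along arithmetic means, which converge almost everywhere.
The approximate solutions are Lipschitz, so their truncations are admissible test functions
with no further argument. In the limit, one test function yields at once the renormalized
equation, the decay of the energy at infinity, and the equality $e=\alpha\cdot\nabla u$.
This equality forces $\alpha\in A(x,\nabla u)$.

Several ingredients are borrowed. The description of a maximal monotone graph by a convex
inequality, Lemma \ref{lem:hull}(ii), goes back to Fitzpatrick \cite{Fitz}; see \cite{BS}
for the convex hull version. It was applied in \cite{GMZ} to inclusions in divergence form
with power growth and data in the dual space. Convexification and minimax arguments for
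monotone operators are the subject of \cite{Simons}, and our separation argument is the
classical one of \cite{FGH}. Variational inequalities on sets of functions with a prescribed
Lipschitz constant appear in \cite{HS}. Inequality \eqref{eq:entropy} is a relaxed form of
the entropy inequality of \cite{BBGGPV}, whose compactness argument we also follow, and
entropy inequalities were combined with Minty's lemma in \cite{BO}. For the Koml\'os theorem
as a substitute for weak compactness see \cite{Balder}. Finally, Lemma \ref{lem:approx} is a
form of the approximation theorem of \cite{CGZ}, and we include its proof. The contribution
of this article is to combine these ideas into a self-contained existence proof. The
uniqueness and boundedness theorems of \cite{DGK} are not revisited.

\section{Main result.}\label{sec:main}

The definitions of an $N$-function $M$, its conjugate $\Mt$ and the space $L_M(\Omega)$ are
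recalled in Appendix \ref{app:N}. The standard tools that we quote are stated in Appendix
\ref{app:tools}.

\medskip

\noindent\textbf{Assumptions.} As in \cite{DGK}, the multifunction
$A:\Omega\times\R^d\to2^{\R^d}$ is subject to three conditions.
\begin{itemize}
\item[(A1)] For each closed $D\subset\R^d$, the set
$\{(x,\xi):A(x,\xi)\cap D\neq\emptyset\}$ belongs to the product of the Lebesgue
$\sigma$-algebra of $\Omega$ and the Borel $\sigma$-algebra of $\R^d$.
\item[(A2)] For a.e.\ $x$, the graph of $A(x,\cdot)$ is maximal monotone.
\item[(A3)] There are an $N$-function $M$, a number $c_A\in(0,1]$ and
$0\le m\in L^1(\Omega)$ such that, for a.e.\ $x$,
\[
\xi\cdot\eta\ge c_A\big(M(x,\xi)+\Mt(x,\eta)\big)-m(x)
\quad\text{whenever }\eta\in A(x,\xi).
\]
\end{itemize}
The function $M$ has to satisfy \textit{one} of the next two conditions. For a cube $Q$ we
write $\overline M_Q$ for the greatest convex minorant of
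$\xi\mapsto\essinf_{x\in Q\cap\Omega}M(x,\xi)$.
\begin{itemize}
\item[(C1)] $\Mt$ satisfies the $\Delta_2$ condition: there are $c>0$ and
$b\in L^1(\Omega)$ with $\Mt(x,2\eta)\le c\Mt(x,\eta)+b(x)$ for a.e.\ $x$ and all $\eta$.
\item[(C2)] There are $\xi_0\in\R^d$, $\delta_0>0$ and a function
$\Theta:[0,1]\times[0,\infty)\to[0,\infty)$, nondecreasing in each variable, such that
$\limsup_{\delta\to0^+}\Theta(\delta,\delta^{-d})<\infty$ and
\[
M(x,\xi)\le\Theta(\delta,|\xi|)\,\overline M_Q(\xi)
\quad\text{for a.e. }x\in Q\cap\Omega\text{ and all }|\xi|>|\xi_0|,
\]
whenever $0<\delta<\delta_0$ and $Q$ is a cube with
$\operatorname{diam}Q<4\delta\sqrt d$.
\end{itemize}
(The preprint of \cite{DGK} prints the domain of $\Theta$ as $[0,1]^2$, but evaluates
$\Theta$ at arbitrarily large values of the second variable.)

\medskip

\noindent\textbf{Renormalized solution and its existence.} We write
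$T_kt=\max\{-k,\min\{t,k\}\}$ and
\[
V_0^M=\{v\in W_0^{1,1}(\Omega)\,:\ \nabla v\in L_M(\Omega)\}.
\]
The space $W_0^{1,\infty}(\Omega)$ consists of the Lipschitz functions that vanish on
$\partial\Omega$. If $u:\Omega\to\R$ has $T_ku\in W_0^{1,1}(\Omega)$ for all $k>0$, then
$\nabla u$ denotes the generalized gradient of \cite{BBGGPV}. It is the measurable field
with $\nabla T_ku=\chi_{\{|u|<k\}}\nabla u=\chi_{\{|u|\le k\}}\nabla u$ a.e.\ for every
$k>0$.

\begin{definition}\label{def:ren}
A \textit{renormalized solution} of \eqref{p1}--\eqref{p2} is a measurable function
$u:\Omega\to\R$ for which there is a measurable $\alpha:\Omega\to\R^d$ with the following
properties.
\begin{itemize}
\item[1.] $T_ku\in V_0^M$ and $\alpha\chi_{\{|u|<k\}}\in L_{\Mt}(\Omega)$ for all $k>0$.
\item[2.] $\alpha(x)\in A(x,\nabla u(x))$ for a.e.\ $x$, and
\begin{equation}\label{eq:ren}
\int_\Omega\alpha\cdot\nabla(h(u)w)\,dx=\int_\Omega fh(u)w\,dx
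\quad\text{for all }h\in C_c^1(\R),\ w\in W_0^{1,\infty}(\Omega).
\end{equation}
\item[3.] $\displaystyle\lim_{k\to\infty}\int_{\{k<|u|<k+1\}}\alpha\cdot\nabla u\,dx=0$.
\end{itemize}
\end{definition}

\begin{remark}
In \cite{DGK} the integrability of $\alpha$ is expressed by asking that it agree on
$\{|u|<k\}$ with a selection $\alpha_k\in L_{\Mt}(\Omega)$ of $A(\cdot,\nabla T_ku)$. This
is equivalent. On $\{|u|\ge k\}$ one takes for $\alpha_k$ a measurable selection $\beta$ of
$A(\cdot,0)$, which exists by Lemma \ref{lem:sel} and satisfies $c_A\Mt(\cdot,\beta)\le m$
by (A3).
\end{remark}

\begin{theorem}[Denkowska, Gwiazda, Kalita \cite{DGK}]\label{thm:main}
Let $A$ satisfy {\rm(A1)--(A3)} with an $N$-function $M$ for which {\rm(C1)} or {\rm(C2)}
holds. Then \eqref{p1}--\eqref{p2} has a renormalized solution for every $f\in L^1(\Omega)$.
\end{theorem}

\section{Multivalued term and its convexification.}\label{sec:hull}

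Recall that $\cC(x)\subset\R^d\times\R^d\times\R$ is the closed convex hull of the triples
$(\xi,\eta,\xi\cdot\eta)$ with $\eta\in A(x,\xi)$. We use it only for one $x$ at a time, so
its measurability in $x$ plays no role.

\begin{lemma}\label{lem:hull}
There are constants $C_R\ge0$, $R>0$, such that for a.e.\ $x$ every
$(\xi,\eta,e)\in\cC(x)$ satisfies
\begin{itemize}
\item[(i)] $e+m(x)\ge c_A\big(M(x,\xi)+\Mt(x,\eta)\big)\ge R(|\xi|+|\eta|)-C_R$ for all
$R>0$;
\item[(ii)] $e\ge\xi\cdot\eta$, and equality implies $\eta\in A(x,\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality in (i) defines a closed convex set, which contains the generating
triples by (A3). The second follows from Lemma \ref{lem:N}.

For (ii), fix $\xi'$ and $\eta'\in A(x,\xi')$. The inequality
$e-\eta\cdot\xi'-\eta'\cdot\xi+\eta'\cdot\xi'\ge0$ is affine in $(\xi,\eta,e)$, and it
holds for the generating triples by monotonicity. It therefore holds on $\cC(x)$, that is,
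\[
(\eta-\eta')\cdot(\xi-\xi')\ge\xi\cdot\eta-e\quad\text{whenever }\eta'\in A(x,\xi').
\]
If $e\le\xi\cdot\eta$, maximality gives $\eta\in A(x,\xi)$. The choice
$(\xi',\eta')=(\xi,\eta)$ then gives $e=\xi\cdot\eta$.
\end{proof}

\begin{lemma}\label{lem:sel}
For every $w\in W_0^{1,\infty}(\Omega)$ there is $\beta_w\in L^1(\Omega)^d$ with
$\beta_w(x)\in A(x,\nabla w(x))$ a.e.
\end{lemma}

\begin{proof}
If $|\xi|\le R$ and $\eta\in A(x,\xi)$, then Lemma \ref{lem:hull}(i) with $R+1$ in place of
$R$ gives $|\eta|\le m(x)+C_{R+1}$. Thus $A(x,\cdot)$ is bounded on bounded sets, so its
values are nonempty and closed. By (A1) the multifunction $x\mapsto A(x,\nabla w(x))$ is
measurable, and hence it has a measurable selection; see Proposition \ref{prop:sel} for
these two facts. The bound above makes the selection integrable.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: existence.}\label{sec:proof}

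The proof has six steps. Conditions (C1) and (C2) enter only in Step 5.

\medskip

\noindent\textit{Step 1. Approximate problem.} For $n\in\mathbb N$ let
$K_n=\{v\in W_0^{1,\infty}(\Omega):|\nabla v|\le n\text{ a.e.}\}$. We construct
$u_n\in K_n$, $\alpha_n\in L^1(\Omega)^d$ and $e_n\in L^1(\Omega)$ such that
\begin{align}
&z_n:=(\nabla u_n,\alpha_n,e_n)\in\cC(x)\quad\text{for a.e. }x,\label{eq:inC}\\
&\int_\Omega(e_n-\alpha_n\cdot\nabla v)\,dx\le\int_\Omega f(u_n-v)\,dx+\frac1n
\quad\text{for all }v\in K_n.\label{eq:VI}
\end{align}
The set $K_n$ is convex, and it is compact for uniform convergence by the Arzel\`a--Ascoli
theorem. On $K_n$, uniform convergence implies weak-$*$ convergence of the gradients in
$L^\infty$. So for each $w\in K_n$ the affine function
\[
G_w(v)=\int_\Omega\big(\beta_w\cdot\nabla(w-v)-f(w-v)\big)\,dx
\]
is continuous on $K_n$. Since $G_w(w)=0$, the open sets $\{G_w<1/n\}$ cover $K_n$. Let
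$w_1,\dots,w_N$ give a finite subcover. Then the convex set
\[
\{(G_{w_1}(v),\dots,G_{w_N}(v))\,:\ v\in K_n\}\subset\R^N
\]
misses the orthant $[1/n,\infty)^N$. A separating hyperplane provides $\lambda\ne0$ with
$\sum_i\lambda_iG_{w_i}(v)\le\lambda\cdot y$ for all $v\in K_n$ and all $y$ in the orthant.
Necessarily $\lambda_i\ge0$. After normalizing to $\sum_i\lambda_i=1$ we get
$\sum_i\lambda_iG_{w_i}\le1/n$ on $K_n$. This is \eqref{eq:VI} for
\[
u_n=\sum_i\lambda_iw_i,\qquad\alpha_n=\sum_i\lambda_i\beta_{w_i},\qquad
e_n=\sum_i\lambda_i\beta_{w_i}\cdot\nabla w_i,
\]
and \eqref{eq:inC} holds by construction.

\medskip

\noindent\textit{Step 2. A priori estimates.} Let $\cS$ be the set of $S\in C^1(\R)$ such
that $S(0)=0$, $0\le S'\le1$ and $S'$ has compact support. For $k>0$ define $S_k\in\cS$ by
$S_k'(t)=\min\{1,(k+1-|t|)^+\}$. Thus $S_k(t)=t$ for $|t|\le k$, and $|S_k|\le k+1$.

Take $S\in\cS$ and $\varphi\in K_n$, and put $v=u_n-S(u_n-\varphi)$ and
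$s=S'(u_n-\varphi)$. Then $\nabla v=s\nabla\varphi+(1-s)\nabla u_n$, so $v\in K_n$.
Moreover
\[
e_n-\alpha_n\cdot\nabla v
=s(e_n-\alpha_n\cdot\nabla\varphi)+(1-s)(e_n-\alpha_n\cdot\nabla u_n),
\]
and the last term is nonnegative by Lemma \ref{lem:hull}(ii). Hence \eqref{eq:VI} gives
\begin{equation}\label{eq:entropy_n}
\int_\Omega S'(u_n-\varphi)(e_n-\alpha_n\cdot\nabla\varphi)\,dx
\le\int_\Omega fS(u_n-\varphi)\,dx+\frac1n.
\end{equation}
Choose $\varphi=0$ and $S=S_k$. Since $e_n+m\ge0$, we obtain
$\int_{\{|u_n|\le k\}}(e_n+m)\,dx\le C(1+k)$. By Lemma \ref{lem:hull}(i) it follows that
\begin{align}
&\int_{\{|u_n|\le k\}}\big(M(x,\nabla u_n)+|z_n|\big)\,dx\le C(1+k),\label{eq:est1}\\
&\int_E|\nabla T_ku_n|\,dx\le\frac{C(1+k)+C_R|E|}{R}
\quad\text{for measurable }E\subset\Omega\text{ and }R>0,\label{eq:est2}
\end{align}
with $C$ independent of $n$, $k$, $E$ and $R$. In particular, $\{\nabla T_ku_n\}_n$ is
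uniformly integrable for each $k$.

\medskip

\noindent\textit{Step 3. Convergences.} We pass to subsequences without renaming them,
which preserves \eqref{eq:inC}--\eqref{eq:est2}. By \eqref{eq:est2}, the Rellich theorem
and a diagonal argument, $T_ku_n$ converges a.e.\ for every integer $k$. Hence $u_n$
converges a.e.\ to a function $u$ with values in $[-\infty,\infty]$. The Poincar\'e
inequality and \eqref{eq:est2} give
\[
k\,|\{|u|=\infty\}|\le\lim_{n\to\infty}\|T_ku_n\|_{L^1}\le\frac{C(1+k+C_R)}{R}.
\]
Dividing by $k$ and letting first $k\to\infty$ and then $R\to\infty$, we see that $u$ is
finite a.e. By Proposition \ref{prop:DP}, for every $k>0$ we have
$T_ku\in W_0^{1,1}(\Omega)$ and $\nabla T_ku_n\rightharpoonup\nabla T_ku$ weakly in $L^1$.

The function $U=\sup_n|u_n|$ is finite a.e., and by \eqref{eq:est1}
\[
\int_\Omega2^{-U}|z_n|\,dx\le\sum_{k=1}^\infty2^{1-k}\int_{\{k-1\le U<k\}}|z_n|\,dx\le C.
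\]
We apply the Koml\'os theorem, Proposition \ref{prop:K}, to $2^{-U}z_n$. Along a
subsequence, the means $\frac1N\sum_{n\le N}z_n$ converge a.e.\ to a finite limit
$(\xi,\alpha,e)$. On $\{U<k\}$ we have $\nabla u_n=\nabla T_ku_n$, so on this set the means
of $\nabla u_n$ also converge weakly in $L^1$ to $\nabla u$. Therefore $\xi=\nabla u$ a.e.
As $\cC(x)$ is closed and convex,
\begin{equation}\label{eq:limit}
\frac1N\sum_{n=1}^Nz_n(x)\longrightarrow(\nabla u(x),\alpha(x),e(x))\in\cC(x)
\quad\text{for a.e. }x.
\end{equation}

\medskip

\noindent\textit{Step 4. The limit inequality.} We claim that for all $S\in\cS$ and
$\varphi\in W_0^{1,\infty}(\Omega)$
\begin{equation}\label{eq:entropy}
\int_\Omega S'(u-\varphi)(e-\alpha\cdot\nabla\varphi)\,dx\le\int_\Omega fS(u-\varphi)\,dx.
\end{equation}
Fix $R>\|\nabla\varphi\|_{L^\infty}$ and let $g=m+C_R$. By Lemma \ref{lem:hull}(i), the
functions $p_n=e_n-\alpha_n\cdot\nabla\varphi+g$ are nonnegative. By \eqref{eq:limit},
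their means converge a.e.\ to $p=e-\alpha\cdot\nabla\varphi+g$. Also $s_n=S'(u_n-\varphi)$
converges a.e.\ to $s=S'(u-\varphi)$. Since $p_n\ge0$, it follows that the means of
$s_np_n$ converge a.e.\ to $sp$. We have $\varphi\in K_n$ for $n\ge R$, so the Fatou lemma,
\eqref{eq:entropy_n} and dominated convergence give
\[
\int_\Omega sp\,dx\le\limsup_{n\to\infty}\int_\Omega s_np_n\,dx
\le\int_\Omega fS(u-\varphi)\,dx+\int_\Omega sg\,dx.
\]
This is \eqref{eq:entropy}. With $\varphi=0$ and $S=S_k$ it shows, by Lemma
\ref{lem:hull}(i), that
\begin{equation}\label{eq:int}
e,\quad M(\cdot,\nabla u),\quad\Mt(\cdot,\alpha)\quad
\text{are integrable on }\{|u|\le k\}\text{ for every }k>0.
\end{equation}
Item 1 of Definition \ref{def:ren} follows.

\medskip

\noindent\textit{Step 5. A test function built from $u$.} Let $h\in C_c^1(\R)$ and
$w\in W_0^{1,\infty}(\Omega)$, and let $j>0$ be such that $\supp h\subset(-j,j)$. Put
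\[
\psi=h(u)w=h(T_ju)w,\qquad\varphi=T_ju-\psi.
\]
Both functions belong to $V_0^M\cap L^\infty(\Omega)$. We show that \eqref{eq:entropy}
holds for this $\varphi$. First we find $\varphi_n\in W_0^{1,\infty}(\Omega)$ such that
\begin{itemize}
\item[(a)] $\sup_n\|\varphi_n\|_{L^\infty}<\infty$ and $\varphi_n\to\varphi$ a.e.;
\item[(b)] $\{\beta\cdot\nabla\varphi_n\}_n$ is uniformly integrable whenever
$\Mt(\cdot,\beta)\in L^1(\Omega)$.
\end{itemize}

\noindent\textit{The case (C1).} Take $\varphi_n=T_ju_n-h(u_n)w$. Then (a) is clear, and
$|\beta\cdot\nabla\varphi_n|\le C(|\beta\cdot\nabla T_ju_n|+|\beta|)$, where
$\beta\in L^1(\Omega)^d$ by Lemma \ref{lem:N}. By (C1), $\Mt(\cdot,t\beta)$ is integrable
for every $t>0$. The Fenchel--Young inequality and \eqref{eq:est1} give
\[
\int_E|\beta\cdot\nabla T_ju_n|\,dx\le\frac1t\int_E\Mt(x,t\beta)\,dx+\frac{C(1+j)}{t}.
\]
Taking first $t$ large and then $|E|$ small yields (b).

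\smallskip

\noindent\textit{The case (C2).} Take the mollifications $\varphi_n$ from Lemma
\ref{lem:approx}. They satisfy (a), and (b) follows from
$|\beta\cdot\nabla\varphi_n|\le\Lambda\Mt(x,\beta)+\Lambda M(x,\nabla\varphi_n/\Lambda)$.

\smallskip

In both cases, (b) with constant $\beta$ shows that $\{\nabla\varphi_n\}$ is uniformly
integrable. Hence $\nabla\varphi_n\rightharpoonup\nabla\varphi$ weakly in $L^1$ by
Proposition \ref{prop:DP}. Now write \eqref{eq:entropy} for $\varphi_n$. By (a), the
functions $s_n=S'(u-\varphi_n)$ converge a.e.\ to $s=S'(u-\varphi)$ and vanish outside one
set $\{|u|\le L\}$. The terms containing $e$ and $f$ therefore pass to the limit by
\eqref{eq:int} and dominated convergence. With $\beta=\alpha\chi_{\{|u|\le L\}}$ it remains
to check that
\[
\int_\Omega s_n\beta\cdot\nabla\varphi_n\,dx\longrightarrow
\int_\Omega s\beta\cdot\nabla\varphi\,dx.
\]
By the Egorov theorem, $s_n\beta\to s\beta$ in $L^\infty(E)^d$ on sets $E$ with
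$|\Omega\setminus E|$ arbitrarily small. The integrals over $E$ converge by the weak
convergence of the gradients. The integrals over $\Omega\setminus E$ are uniformly small by
\eqref{eq:int}, (b) and the integrability of $\beta\cdot\nabla\varphi$.

\medskip

\noindent\textit{Step 6. Conclusion.} We use \eqref{eq:entropy} with $\varphi=T_ju-\psi$
and $S=S_k$, where $k=1+\|\psi\|_{L^\infty}$.

On $\{|u|\le j\}$ we have $u-\varphi=\psi$, so $S_k'(u-\varphi)=1$ and
$S_k(u-\varphi)=\psi$, while $\nabla\varphi=\nabla u-\nabla\psi$. On $\{|u|>j\}$ the
functions $\psi$, $\nabla\psi$ and $\nabla\varphi$ vanish and $|u-\varphi|=|u|-j$. As
$e+m\ge0$, on this set
\[
S_k'(u-\varphi)\,e\ge\chi_{\{|u|<j+1\}}(e+m)-m.
\]
Thus \eqref{eq:entropy} gives
\begin{multline}\label{eq:final}
\int_{\{|u|\le j\}}(e-\alpha\cdot\nabla u)\,dx+\int_{\{j<|u|<j+1\}}(e+m)\,dx
+\int_\Omega(\alpha\cdot\nabla\psi-f\psi)\,dx\\
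\le\int_{\{|u|>j\}}\big(m+(k+1)|f|\big)\,dx.
\end{multline}
The first two integrands are nonnegative by \eqref{eq:limit} and Lemma \ref{lem:hull}. The
third integral does not depend on $j$, and the right-hand side tends to zero as
$j\to\infty$.

Take first $\psi=0$. Then the first two integrals tend to zero. The first of them shows
that $e=\alpha\cdot\nabla u$ a.e., so $\alpha\in A(x,\nabla u)$ a.e.\ by Lemma
\ref{lem:hull}(ii). The second then gives item 3 of Definition \ref{def:ren}, because
$\int_{\{|u|>j\}}m\,dx\to0$. For general $\psi=h(u)w$, letting $j\to\infty$ in
\eqref{eq:final} gives $\int_\Omega(\alpha\cdot\nabla\psi-f\psi)\,dx\le0$. Replacing $w$ by
$-w$ we obtain \eqref{eq:ren}. Theorem \ref{thm:main} is proved. \qed

\begin{remark}
For an arbitrary $N$-function, without (C1) or (C2), Steps 1--4 still produce an entropy
solution with Lipschitz test functions. Indeed, take $S'(t)=(1-|t|/\delta)^+$ in
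\eqref{eq:entropy} and let $\delta\to0$. Since $\nabla\varphi=\nabla u$ a.e.\ on
$\{u=\varphi\}$, this gives $\int_{\{u=\varphi\}}(e-\alpha\cdot\nabla u)\,dx\le0$ for all
$\varphi\in W_0^{1,\infty}(\Omega)$. A function in $W^{1,1}(\R^d)$ agrees with a Lipschitz
function outside a set of arbitrarily small measure \cite[Section 6.6]{EG}. Applying this
to $T_ku$ with $k$ large and multiplying by a cutoff function, we can make
$|\{u\ne\varphi\}|$ arbitrarily small. Hence $e=\alpha\cdot\nabla u$ and
$\alpha\in A(x,\nabla u)$ a.e. Letting $S'\nearrow\chi_{(-k,k)}$ in \eqref{eq:entropy}, we
arrive at
\[
\int_\Omega\alpha\cdot\nabla T_k(u-\varphi)\,dx\le\int_\Omega fT_k(u-\varphi)\,dx
\quad\text{for all }k>0,\ \varphi\in W_0^{1,\infty}(\Omega).
\]
\end{remark}

\appendix

\section{$N$-functions and Musielak--Orlicz spaces.}\label{app:N}

\noindent\textbf{$N$-functions.} Following \cite{DGK}, we call
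$M:\Omega\times\R^d\to[0,\infty)$ an \textit{$N$-function} if it is measurable in $x$, if
for a.e.\ $x$ the function $M(x,\cdot)$ is convex, even and zero only at the origin, and if
\begin{gather}
\lim_{|\xi|\to\infty}\essinf_{x\in\Omega}\frac{M(x,\xi)}{|\xi|}=\infty,\qquad
\esssup_{x\in\Omega}M(x,\xi)<\infty\quad\text{for all }\xi,\label{eq:N}\\
\lim_{|\xi|\to0}\esssup_{x\in\Omega}\frac{M(x,\xi)}{|\xi|}=0,\qquad
\essinf_{x\in\Omega}\inf_{|\xi|=r}M(x,\xi)>0\quad\text{for all }r>0.\notag
\end{gather}
The conditions in the second line are not used in this article. The conjugate
$\Mt(x,\eta)=\sup_\xi(\xi\cdot\eta-M(x,\xi))$ is nonnegative, convex and even in $\eta$,
and the Fenchel--Young inequality $|\xi\cdot\eta|\le M(x,\xi)+\Mt(x,\eta)$ holds.

\begin{lemma}\label{lem:N}
There are constants $c_R$, $R>0$, such that for a.e.\ $x$ both $F=M$ and $F=\Mt$ satisfy
\[
F(x,\xi)\ge R|\xi|-c_R\quad\text{for all }\xi,\qquad
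F(x,\xi)\le c_R\quad\text{for }|\xi|\le R.
\]
\end{lemma}

\begin{proof}
It suffices to consider integer $R$. For $M$, the lower bound follows from the first part
of \eqref{eq:N}, for rational $\xi$ and then for all $\xi$ by continuity. The upper bound
follows from the second part, applied at the vertices of $[-R,R]^d$, and convexity. Each
bound for $M$ gives the other bound for $\Mt$ by the definition of the conjugate.
\end{proof}

\noindent\textbf{Musielak--Orlicz spaces.} The space $L_M(\Omega)$ consists of the
measurable fields $g:\Omega\to\R^d$ such that $M(\cdot,g/\lambda)\in L^1(\Omega)$ for some
$\lambda>0$, and $L_{\Mt}(\Omega)$ is defined in the same way. These linear spaces contain
the bounded fields and are stable under multiplication by bounded scalar functions. By the
Fenchel--Young inequality, $\beta\cdot g$ is integrable for $\beta\in L_{\Mt}(\Omega)$ and
$g\in L_M(\Omega)$.

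The next lemma is known; cf.\ \cite[Theorem 3.1]{CGZ} and \cite{GSZ}.

\begin{lemma}\label{lem:approx}
Assume {\rm(C2)} and let $\varphi\in V_0^M\cap L^\infty(\Omega)$. There are $\Lambda>0$ and
uniformly bounded $\varphi_n\in C_c^\infty(\Omega)$ such that $\varphi_n\to\varphi$ a.e.\
and $\{M(\cdot,\nabla\varphi_n/\Lambda)\}_n$ is uniformly integrable.
\end{lemma}

\begin{proof}
Functions on $\Omega$ are extended by zero. Let $\rho\in C_c^\infty(B(0,1))$ be a
probability density and put $\rho^\delta=\delta^{-d}\rho(\cdot/\delta)$. We first show that
if $M(\cdot,g)\in L^1(\Omega)$ and $\|g\|_{L^1}\|\rho\|_{L^\infty}\le1$, then for all small
$\delta$
\begin{equation}\label{eq:jensen}
M(x,\rho^\delta*g(x))\le C+C\big(\rho^\delta*M(\cdot,g)\big)(x)
\quad\text{for a.e. }x\in\Omega,
\end{equation}
with $C$ independent of $\delta$. Tile $\R^d$ by cubes of side $\delta$. For a tile that
meets $\Omega$, let $Q$ be the concentric cube of side $3\delta$. For a.e.\
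$y\in Q\cap\Omega$ we have $\overline M_Q(\xi)\le M(y,\xi)$ for all rational $\xi$, and
hence for all $\xi$. Also $\overline M_Q(0)=0$. Since $|\rho^\delta*g|\le\delta^{-d}$,
condition (C2) and Lemma \ref{lem:N} give, for a.e.\ $x\in\Omega$ in the tile,
\[
M(x,\rho^\delta*g(x))\le C+\Theta(\delta,\delta^{-d})\,\overline M_Q(\rho^\delta*g(x)).
\]
As $B(x,\delta)\subset Q$, the Jensen inequality bounds $\overline M_Q(\rho^\delta*g(x))$
by $(\rho^\delta*M(\cdot,g))(x)$. This proves \eqref{eq:jensen}.

Since $\Omega$ is Lipschitz, there are $\theta_1,\dots,\theta_L\in C_c^\infty(\R^d)$ with
sum $1$ on $\overline\Omega$ and open balls $B_l\subset B(0,1)$ such that
$(\overline\Omega\cap\supp\theta_l)+\delta B_l\subset\Omega$ for all small $\delta$. (Near
the boundary, $B_l$ is a ball in an inward cone.) Choose probability densities
$\rho_l\in C_c^\infty(B_l)$ and put
\[
\varphi^\delta=\sum_{l=1}^L\rho_l^\delta*(\theta_l\varphi)\in C_c^\infty(\Omega).
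\]
These functions are uniformly bounded and converge to $\varphi$ in $L^1$. Let
$\varphi_n=\varphi^{\delta_n}$ along a sequence $\delta_n\to0$ for which the convergence
holds a.e. As $\varphi$ is bounded, $\nabla(\theta_l\varphi)\in L_M(\Omega)$. So for large
$\lambda$ each $g_l=\nabla(\theta_l\varphi)/\lambda$ satisfies the hypotheses of
\eqref{eq:jensen} with $\rho=\rho_l$. With $\Lambda=L\lambda$, convexity gives
\[
M(x,\nabla\varphi_n/\Lambda)\le\frac1L\sum_lM(x,\rho_l^{\delta_n}*g_l)
\le C+C\sum_l\rho_l^{\delta_n}*M(\cdot,g_l).
\]
The right-hand side converges in $L^1(\Omega)$, so it is uniformly integrable.
\end{proof}

\begin{remark}
If $M(x,\xi)\ge c|\xi|^p$ with $c>0$ and $p>1$, the H\"older inequality gives
$|\rho^\delta*g|\le\delta^{-d/p}$ once $\|g\|_{L^p}\|\rho\|_{L^{p'}}\le1$. The same proof
therefore covers the variant of (C2) mentioned in \cite{DGK}, in which
$\Theta(\delta,\delta^{-d/p})$ replaces $\Theta(\delta,\delta^{-d})$.
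\end{remark}

\section{Tools from measure theory and set-valued analysis.}\label{app:tools}

A sequence $\{g_n\}$ is \textit{uniformly integrable} if it is bounded in $L^1(\Omega)$ and
$\sup_n\int_E|g_n|\,dx\to0$ as $|E|\to0$. By the Dunford--Pettis theorem such a sequence is
relatively weakly compact in $L^1$, which has the following consequence.

\begin{proposition}\label{prop:DP}
If $v_n\in W_0^{1,1}(\Omega)$, $v_n\to v$ in $L^1(\Omega)$ and $\{\nabla v_n\}$ is uniformly
integrable, then $v\in W_0^{1,1}(\Omega)$ and $\nabla v_n\rightharpoonup\nabla v$ weakly in
$L^1(\Omega)^d$.
\end{proposition}

\begin{proposition}[Koml\'os \cite{Komlos}]\label{prop:K}
Every bounded sequence in $L^1(\Omega)$ has a subsequence $\{g_n\}$ for which there is
$g\in L^1(\Omega)$ with $\frac1N\sum_{n\le N}g_n\to g$ a.e., and the same holds, with the
same $g$, for every further subsequence. Applied to one component after another, this
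extends to $\R^q$-valued functions.
\end{proposition}

\begin{proposition}\label{prop:sel}
{\rm(i)} A maximal monotone multifunction on $\R^d$ has closed values. If it is bounded on
bounded sets, all its values are nonempty \cite[Corollary 12.39]{RW}.

{\rm(ii)} Let $\Gamma:\Omega\to2^{\R^d}$ have nonempty closed values a.e., and let
$\{x:\Gamma(x)\cap D\ne\emptyset\}$ be Lebesgue measurable for every closed $D$. Then there
is a measurable $\beta$ with $\beta(x)\in\Gamma(x)$ a.e.\ \cite{KRN}.
\end{proposition}

\end{document}
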